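\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Gff}{\mathfrak{G}_{\mathrm{ff}}}
\newcommand{\Gnf}{\mathfrak{G}_{\mathrm{nf}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\YB}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title{The Six-Vertex Yang-Baxter Groupoid and Conjugation in $\GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bump and Naprienko proved that the Yang-Baxter equations between six-vertex
  matrices in general position are parametrized by a groupoid, and asked
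  whether this groupoid has a uniform algebraic construction. We give one, and
  with it a short proof of their theorem. The objects are certain
  $2\times 2$ matrices, and a morphism is a matrix conjugating one object into
  another, together with a nonzero scalar. Composition is matrix
  multiplication, so the groupoid axioms are automatic. The free-fermionic
  group and the boundary components are covered by the same definition, and no
  blow-up or continuity argument is needed. The method also gives the
  five-vertex groupoid.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite-dimensional complex vector space $V$. Three endomorphisms $u,w,v$
of $V\otimes V$ satisfy the \textit{Yang-Baxter equation} when the commutator
\[
  \YB{u,w,v}=(u\otimes I)(I\otimes w)(v\otimes I)
            -(I\otimes v)(w\otimes I)(I\otimes u)
\]
vanishes. In the classical solutions~\cite{Baxter} these are the values
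$\pi(g),\pi(gh),\pi(h)$ of a function on a group.
Naprienko~\cite{Naprienko} and Bump and Naprienko~\cite{BN} found that the
general six-vertex model calls for a groupoid instead.

Let $\GG$ be a groupoid with set of objects $M$. We write $\star$ for its
composition and $g'$ for the inverse of $g$. The \textit{object map}
$\Delta:\GG\to M$ sends a morphism to its source, so $g\star h$ is defined
exactly when $\Delta(g)=\Delta(h')$. A map
$\pi:\GG\to\operatorname{End}(V\otimes V)$ is a \textit{groupoid parametrized
Yang-Baxter equation} if
\[
  \YB{\pi(g),\pi(g\star h),\pi(h)}=0
  \qquad\text{whenever $g\star h$ is defined.}
\]

The six-vertex groupoid is built in~\cite{BN} from the solutions themselves.
The product is defined by solving for $w$, and two boundary components are
blown up. Associativity is then computed on an open set and extended by
irreducibility, density and continuity arguments. The second question in the
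introduction of~\cite{BN} asks for a more uniform construction, and suggests an
action groupoid. We will show that a restriction of the conjugation action
groupoid of $\GL(2)\times\GL(1)$ does the job.

\subsection{The Six-Vertex Model}

From now on $V=\CC^2$, and $V\otimes V$ has the ordered basis
$\ee_1\otimes\ee_1$, $\ee_1\otimes\ee_2$, $\ee_2\otimes\ee_1$,
$\ee_2\otimes\ee_2$. Let $S$ be the set of \textit{six-vertex matrices}
\[
  u=\begin{pmatrix} a_1&&&\\ &c_1&b_1&\\ &b_2&c_2&\\ &&&a_2\end{pmatrix},
  \qquad c_1c_2\neq0 .
\]
We do not assume that $u$ is invertible. When several matrices are present we
write their \textit{weights} as $a_1^u$, $b_2^v$ and so forth. Put
\[
  N=N(u)=a_1a_2+b_1b_2-c_1c_2 ,
\]
and call $u$ \textit{free-fermionic} if $N=0$. Let $S^\bullet\subset S$ be the
set where all six weights are nonzero. This is the only general position
hypothesis that we will need. Finally let $M=(\CC^\times)^2\cup\{(0,0)\}$.

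\begin{theorem*}[Bump-Naprienko]
  There is a groupoid parametrized Yang-Baxter equation $\pi:\GG\to S$, with
  object map $\Delta:\GG\to M$, having the following properties.
  \begin{enumerate}
    \item[(i)] Every $u\in S^\bullet$ equals $\pi(g)$ for exactly one
      $g\in\GG$, and
      \[ \Delta(g)=\left(\frac{N}{a_1b_1},\frac{N}{a_2b_2}\right). \]
    \item[(ii)] Let $u=\pi(g)$ and $v=\pi(h)$ lie in $S^\bullet$. The equation
      $\YB{u,w,v}=0$ has a solution $w\in S$ if and only if $g\star h$ is
      defined. In that case the solutions are the nonzero multiples of
      $\pi(g\star h)$.
    \item[(iii)] $\GG$ is the disjoint union of a groupoid $\Gnf$ with objects
      $(\CC^\times)^2$ and a group $\Gff\cong\GL(2,\CC)\times\GL(1,\CC)$ at the
      object $(0,0)$. The map $\pi$ takes $\Gff$ bijectively onto the set of
      free-fermionic matrices.
  \end{enumerate}
\end{theorem*}

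\begin{remark}
  In~\cite{BN} the object map is stated to take values in $(\CC^\times)^2$.
  This is the case on $\Gnf$. If general position is taken to include
  $N\neq0$, then (i) and (ii) hold with $\Gnf$ in place of $\GG$, which is the
  statement given there.
\end{remark}

The proof rests on two observations. First, the Yang-Baxter equation splits
into a half without $a_2$ and a half without $a_1$, and each half describes a
product of $2\times2$ matrices. So a six-vertex matrix should be viewed as a
\textit{pair} $(A,B)$ of $2\times2$ matrices with equal determinants and equal
off-diagonal entries. Second, let $L,\tilde L$ be lower and $U,\tilde U$ upper
unitriangular matrices. If $A$ conjugates $LU$ into $\tilde L\tilde U$, then
\[
  \tilde L^{-1}AL=\tilde UAU^{-1}.
\]
Call this matrix $B$. The left side shows that $B$ has the same upper right
entry as $A$, and the right side shows that it has the same lower left entry.
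Conjugations therefore supply pairs of the required kind, and these pairs
multiply when conjugations are composed.

The theorem is proved in Sections~\ref{sec:groupoids}--\ref{sec:main}, using no
outside results. The last two sections are supplements.
Section~\ref{sec:boundary} shows that $\Gnf$ is the groupoid of~\cite{BN},
boundary included, and Section~\ref{sec:five} treats the five-vertex model.

Several ingredients come from earlier work. The two invariants in (i) and the
resulting solvability criterion are due, up to normalization, to Brubaker, Bump
and Friedberg~\cite[Theorem~1]{BBF}, who generalized Baxter's field-free
criterion. For free-fermionic weights, composition by multiplying one
$2\times2$ matrix goes back to~\cite[p.~126]{KBI} and~\cite[Theorem~3]{BBF},
and our matrices $A$ and $B$ are modeled on that one. The quantities
$a_1^*,a_2^*$, the normalization of $w$ and the formulas for its weights are
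in~\cite{Naprienko} and~\cite[Theorem~3.1]{BN}. Proposition~\ref{prop:ybe}
below is a matrix form of those formulas. The separation of $a_1$ from $a_2$ is
a familiar consequence of the ice rule; see for instance~\cite{Lalov}. Explicit
trigonometric solutions with site-dependent fields appear
in~\cite[Section~7]{MZ}. What we add is the use of the pair $(A,B)$ away from
the free-fermionic point, and the description of the groupoid by conjugation.

\section{Groupoids}\label{sec:groupoids}

A \textit{groupoid} is a small category in which every morphism is invertible.
We identify it with its set of morphisms, and use the following standard
construction.

Let a group $\Gamma$ act on a set $Y$, and let $K:M\to Y$ be an injective map.
The \textit{action groupoid restricted to $M$} is
\[
  \{(t,\gamma,s)\in M\times\Gamma\times M \mid \gamma\cdot K(s)=K(t)\},
\]
with the operations
\begin{equation}\label{eq:operations}
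  (t,\gamma,s)\star(s,\delta,r)=(t,\gamma\delta,r),\qquad
  (t,\gamma,s)'=(s,\gamma^{-1},t),\qquad \Delta(t,\gamma,s)=s .
\end{equation}
The identity at $s$ is $(s,1,s)$, and the axioms are inherited from $\Gamma$.
Visibly $g\star h$ is defined if and only if $\Delta(g)=\Delta(h')$, and then
$\Delta(g\star h)=\Delta(h)$ and $\Delta((g\star h)')=\Delta(g')$.

\section{The Yang-Baxter Equation and $2\times2$ Matrices}\label{sec:ybe}

\begin{definition}
  A \textit{completion} of $u\in S$ is a pair of matrices
  \[
    A=\begin{pmatrix} a_1&-b_2\\ b_1&a_1^*\end{pmatrix},\qquad
    B=\begin{pmatrix} a_2^*&-b_2\\ b_1&a_2\end{pmatrix},\qquad
    \det A=\det B=c_1c_2 .
  \]
\end{definition}

The determinant condition says that $a_1a_1^*=a_2a_2^*=c_1c_2-b_1b_2$. Hence
$u$ has exactly one completion if $a_1a_2\neq0$, and for any completion
\begin{equation}\label{eq:N}
  N=a_1(a_2-a_1^*)=a_2(a_1-a_2^*).
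\end{equation}
Given $u,v\in S$, we call $w\in S$ \textit{normalized} if $c_i^w=c_i^uc_i^v$
for $i=1,2$.

\begin{proposition}\label{prop:ybe}
  Let $u,v\in S$ have completions $(A_u,B_u)$ and $(A_v,B_v)$, and put
  $P=A_uA_v$ and $Q=B_uB_v$. Every solution $w\in S$ of $\YB{u,w,v}=0$ is a
  multiple of a normalized one. A normalized $w$ is a solution if and only if
  \begin{alignat}{3}
    a_1^w&=P_{11},\qquad & a_1^u(b_1^w-P_{21})&=0,\qquad
      & a_1^v(b_2^w+P_{12})&=0, \label{eq:P}\\
    a_2^w&=Q_{22},\qquad & a_2^u(b_2^w+Q_{12})&=0,\qquad
      & a_2^v(b_1^w-Q_{21})&=0. \label{eq:Q}
  \end{alignat}
\end{proposition}

\begin{proof}
  The commutator preserves the number of factors $\ee_2$ in a basis vector of
  $V^{\otimes3}$. It kills $\ee_1^{\otimes3}$ and $\ee_2^{\otimes3}$, on which
  all the operators act by scalars. Two three-dimensional subspaces remain.
  On the one with basis $\ee_1\otimes\ee_1\otimes\ee_2$,
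  $\ee_1\otimes\ee_2\otimes\ee_1$, $\ee_2\otimes\ee_1\otimes\ee_1$ we have
  \[
    u\otimes I=\begin{pmatrix}a_1&&\\&c_1&b_1\\&b_2&c_2\end{pmatrix},\qquad
    I\otimes u=\begin{pmatrix}c_1&b_1&\\b_2&c_2&\\&&a_1\end{pmatrix}.
  \]
  Multiplying out, $\YB{u,w,v}$ acts on this subspace by
  \[
    \begin{pmatrix}
      c_1^wx-c_1^uc_1^va_1^w & c_1^vy-c_2^uc_1^wb_1^v & 0\\[2pt]
      c_1^uz-c_2^vc_1^wb_2^u & c_1^uc_1^vc_2^w-c_2^uc_2^vc_1^w
        & c_1^uc_2^wb_1^v-c_2^vy\\[2pt]
      0 & c_1^vc_2^wb_2^u-c_2^uz & c_2^uc_2^va_1^w-c_2^wx
    \end{pmatrix},
  \]
  where
  \[
    x=a_1^ua_1^v-b_2^ub_1^v=P_{11},\qquad
    y=a_1^ub_1^w-b_1^ua_1^w,\qquad
    z=a_1^vb_2^w-b_2^va_1^w .
  \]
  The central entry vanishes exactly when a multiple of $w$ is normalized,
  which proves the first assertion. For normalized $w$, the matrix vanishes if
  and only if
  \[
    a_1^w=P_{11},\qquad y=c_1^uc_2^ub_1^v,\qquad z=c_1^vc_2^vb_2^u .
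  \]
  Now the $(2,1)$ entry of $\det(A_u)A_v=\operatorname{adj}(A_u)P$ and the
  $(1,2)$ entry of $\det(A_v)A_u=P\operatorname{adj}(A_v)$ give
  \[
    c_1^uc_2^ub_1^v=a_1^uP_{21}-b_1^uP_{11},\qquad
    c_1^vc_2^vb_2^u=-a_1^vP_{12}-b_2^vP_{11}.
  \]
  Substituting these turns the three conditions into~\eqref{eq:P}.

  Interchanging $\ee_1$ and $\ee_2$ in every tensor factor swaps the two
  subspaces, and swaps the subscripts $1$ and $2$ on all weights. The role of
  $A$ is then played by
  \[
    \begin{pmatrix}a_2&-b_1\\b_2&a_2^*\end{pmatrix}=JBJ^{-1},\qquad
    J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
  \]
  So $P$ is replaced by
  $JQJ^{-1}=\left(\begin{smallmatrix}Q_{22}&-Q_{21}\\
  -Q_{12}&Q_{11}\end{smallmatrix}\right)$, and~\eqref{eq:P}
  becomes~\eqref{eq:Q}.
\end{proof}

\section{The Six-Vertex Groupoid}\label{sec:main}

For $x\in\CC$ and $s=(s_1,s_2)\in M$ put
\[
  L(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
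  U(x)=\begin{pmatrix}1&-x\\0&1\end{pmatrix},\quad
  K(s)=L(s_2)U(s_1)=\begin{pmatrix}1&-s_1\\s_2&1-s_1s_2\end{pmatrix}.
\]
The group
\[
  \Gamma=\{(A,c_1,c_2)\in\GL(2,\CC)\times\CC^\times\times\CC^\times \mid
  \det A=c_1c_2\}\;\cong\;\GL(2,\CC)\times\GL(1,\CC)
\]
acts on $2\times2$ matrices through conjugation by $A$.

\begin{definition}
  The groupoid $\GG$ is the restriction of this action groupoid to $M$. Thus
  its elements are the triples $g=(t,\gamma,s)$ with $s,t\in M$ and
  $\gamma=(A,c_1,c_2)\in\Gamma$ such that
  \[ A\,K(s)\,A^{-1}=K(t). \]
\end{definition}

The defining equation is equivalent to the equality of the two matrices
\begin{equation}\label{eq:B}
  B:=L(t_2)^{-1}A\,L(s_2)=U(t_1)\,A\,U(s_1)^{-1}.
\end{equation}
When two elements of $\GG$ are composed, their matrices $A$ multiply. So do
their matrices $B$, because the inner unitriangular factors cancel.

\begin{lemma}\label{lem:lift}
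  \textup{(a)} For $g\in\GG$, the pair $(A,B)$ is a completion of a unique
  six-vertex matrix $\pi(g)$ whose $c$-weights are $c_1,c_2$. Moreover
  \begin{equation}\label{eq:st}
    a_2-a_1^*=s_1b_1=t_2b_2,\qquad a_1-a_2^*=t_1b_1=s_2b_2 .
  \end{equation}

  \textup{(b)} Conversely, let $(A,B)$ be a completion of a matrix $u\in S$
  with $b_1b_2\neq0$, and let $s,t\in M$ satisfy~\eqref{eq:st}. Then
  $g=(t,(A,c_1,c_2),s)$ lies in $\GG$, and $\pi(g)=u$.
\end{lemma}

\begin{proof}
  For any
  $A=\left(\begin{smallmatrix}a_1&-b_2\\b_1&a_1^*\end{smallmatrix}\right)$ and
  any $s,t$ we have
  \begin{align*}
    L(t_2)^{-1}A\,L(s_2)&=
      \begin{pmatrix}a_1-s_2b_2&-b_2\\ \cdot&a_1^*+t_2b_2\end{pmatrix},\\
    U(t_1)\,A\,U(s_1)^{-1}&=
      \begin{pmatrix}a_1-t_1b_1&\cdot\\ b_1&a_1^*+s_1b_1\end{pmatrix},
  \end{align*}
  where each dot is an entry we do not need. Both have determinant $\det A$.

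  In (a) both matrices equal $B$. So $B$ has the same determinant and
  off-diagonal entries as $A$, and its diagonal gives~\eqref{eq:st}.

  In (b) each matrix shares its three displayed entries and its determinant
  with $B$. Since $b_1b_2\neq0$, these determine the fourth entry. So both
  matrices equal $B$, which is~\eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of the Theorem]
  Let $g,h\in\GG$, put $u=\pi(g)$ and $v=\pi(h)$, and form $P$ and $Q$ from the
  completions in Lemma~\ref{lem:lift}(a). If $g\star h$ is defined, then
  $w=\pi(g\star h)$ is normalized and has completion $(P,Q)$. Hence
  \eqref{eq:P} and~\eqref{eq:Q} hold, and $\YB{u,w,v}=0$. So $\pi$ is a
  groupoid parametrized Yang-Baxter equation.

  (i) A matrix $u\in S^\bullet$ has a unique completion. By~\eqref{eq:N}, the
  equations~\eqref{eq:st} have the unique solution
  \[
    s=\left(\frac{N}{a_1b_1},\frac{N}{a_2b_2}\right),\qquad
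    t=\left(\frac{N}{a_2b_1},\frac{N}{a_1b_2}\right),
  \]
  and both points lie in $M$. Now Lemma~\ref{lem:lift}(b) gives the existence
  of $g$, and Lemma~\ref{lem:lift}(a) its uniqueness.

  (ii) If $g\star h$ is defined, we have just seen that $\pi(g\star h)$ is a
  solution. Conversely let $w$ be a solution, scaled to be normalized. The
  $a$-weights of $u$ and $v$ are nonzero, so \eqref{eq:P} and~\eqref{eq:Q}
  determine $w$ and force $P_{21}=Q_{21}$ and $P_{12}=Q_{12}$. Let
  $s=\Delta(g)$ and $t=\Delta(h')$. Applying~\eqref{eq:st} to $g$ and to $h$,
  \begin{align*}
    Q_{21}-P_{21}&=(a_2-a_1^*)^u\,b_1^v-b_1^u\,(a_1-a_2^*)^v
      =b_1^ub_1^v\,(s_1-t_1),\\
    Q_{12}-P_{12}&=(a_1-a_2^*)^u\,b_2^v-b_2^u\,(a_2-a_1^*)^v
      =b_2^ub_2^v\,(s_2-t_2).
  \end{align*}
  The $b$-weights are nonzero, so $s=t$. Thus $g\star h$ is defined, and
  $w=\pi(g\star h)$ by uniqueness.

  (iii) The matrix $K(0,0)$ is the identity. It is conjugate to no other
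  $K(s)$, and its stabilizer is all of $\Gamma$. This gives the decomposition,
  with $\Gff=\Gamma$. On $\Gff$ we have $B=A$, so $a_1^*=a_2$, and the
  condition $\det A=c_1c_2$ is precisely $N=0$.
\end{proof}

\begin{remark}
  The trace of $K(s)$ is $2-s_1s_2$, so $s_1s_2$ takes the same value at the
  two ends of a morphism. Its level sets are the \textit{blocks} of~\cite{BN}.
  Diagonal matrices connect any two objects in a block, so $\Gnf$ is not a
  disjoint union of groups. For $s\neq(0,0)$ the matrix $K(s)$ is not scalar
  and has abelian centralizer. This is why a nonabelian automorphism group
  occurs only at the free-fermionic object.
\end{remark}

\section{The Boundary Components}\label{sec:boundary}

We now compare $\Gnf$ with the groupoid of~\cite[Section~6]{BN}. Let $\Omega$ be
the subset of $S^\bullet$ where $N\neq0$. Let $\Omega_a$ and $\Omega_b$ be the
subsets of $S$ where $a_1=a_2=N=0$ and $b_1=b_2=N=0$ respectively. Since
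$c_1c_2\neq0$, we have $b_1b_2\neq0$ on $\Omega_a$ and $a_1a_2\neq0$ on
$\Omega_b$. With $\overline\Omega=\Omega\cup\Omega_a\cup\Omega_b$, the
underlying set of their groupoid is
\[
  X=\{(u,s)\in\overline\Omega\times(\CC^\times)^2 \mid
      a_1b_1s_1=a_2b_2s_2=N\}.
\]
The element $(u,s)$ has source $s$ and target
\begin{equation}\label{eq:target}
  t=\Bigl(\frac{a_1}{a_2}s_1,\frac{a_2}{a_1}s_2\Bigr)
    \ \text{ if $u\notin\Omega_a$},\qquad
  t=\Bigl(\frac{b_2}{b_1}s_2,\frac{b_1}{b_2}s_1\Bigr)
    \ \text{ if $u\in\Omega_a$}.
\end{equation}
Their composition is associative, and its matrix part is a normalized solution
of the Yang-Baxter equation. The next result shows that it agrees with ours.

\begin{proposition}\label{prop:compare}
  The map $g\mapsto(\pi(g),\Delta(g))$ is a bijection $\Gnf\to X$ preserving
  sources and targets. Furthermore $\star$ is the only associative composition
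  with these sources and targets for which $\pi$ gives normalized solutions.
\end{proposition}

\begin{proof}
  Let $g\in\Gnf$ and $u=\pi(g)$. By \eqref{eq:N} and~\eqref{eq:st} we have
  $a_1b_1s_1=a_2b_2s_2=N$. If $N\neq0$, then $u\in\Omega$. If $N=0$, then
  $s_1b_1=t_2b_2$ shows that $b_1,b_2$ are both zero or both nonzero, and so
  $u\in\Omega_b$ or $u\in\Omega_a$. Thus $(u,s)\in X$. This pair determines $A$
  through $a_1^*=a_2-s_1b_1$, and hence also $t$, so the map is injective.

  Given $(u,s)\in X$, the values $a_1^*=a_2-s_1b_1$ and $a_2^*=a_1-s_2b_2$
  define a completion of $u$. If $b_1b_2\neq0$, then Lemma~\ref{lem:lift}(b)
  applies with the second $t$ in~\eqref{eq:target}, which equals the first when
  $u\in\Omega$. If $u\in\Omega_b$, then $A=\operatorname{diag}(a_1,a_2)$
  conjugates $K(s)$ into $K(t)$ for the first $t$, and $B=A$. This proves
  surjectivity and the claim about targets.

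  Let $\circ$ be another composition as in the statement. If one of
  $\pi(g),\pi(h)$ lies outside $\Omega_a$, then both its $a$-weights are
  nonzero, so \eqref{eq:P} and~\eqref{eq:Q} have only one solution. Then
  $g\circ h$ and $g\star h$ have the same image in $X$, and are equal. If
  $\pi(g)\in\Omega_a$, the upper left entry of $A^{-1}$ is
  $-s_1b_1/\det A\neq0$, so $\pi(g')\notin\Omega_a$. Identity morphisms lie
  over $\Omega_b$. The previous case therefore gives
  \[
    g'\star(g\circ h)=g'\circ(g\circ h)=(g'\circ g)\circ h
    =(g'\star g)\star h=h ,
  \]
  and again $g\circ h=g\star h$.
\end{proof}

\begin{remark}
  A matrix in $\Omega_a\cup\Omega_b$ has a lift to $\Gnf$ with any prescribed
  source, and by~\eqref{eq:target} one with any prescribed target. Together
  with the Theorem, this shows that for all $u,v\in\overline\Omega$ the
  equation $\YB{u,w,v}=0$ is solvable if and only if \textit{some} lifts of $u$
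  and $v$ are composable. For \textit{given} lifts, a general position
  hypothesis is necessary. Indeed the identity morphisms at two different
  objects are not composable, although $\pi$ sends both to the identity matrix.
\end{remark}

\section{The Five-Vertex Groupoid}\label{sec:five}

The five-vertex groupoid of~\cite[Section~7]{BN} arises by keeping only one of
the two expressions in~\eqref{eq:B}. Let $\mathfrak F$ be the set of triples
$(t,\gamma,s)$, with $s,t\in\CC^\times$ and $\gamma=(A,c_1,c_2)\in\Gamma$, such
that $A$ and $B=U(t)AU(s)^{-1}$ are both lower triangular. This set is closed
under the operations~\eqref{eq:operations}, so it is a groupoid. As before,
$(A,B)$ is a completion of a matrix $\pi(g)\in S$, now with $b_2=0$.

\begin{proposition}
  The map $\pi:\mathfrak F\to S$ is a groupoid parametrized Yang-Baxter
  equation, and $g\mapsto(\pi(g),\Delta(g))$ is a bijection from $\mathfrak F$
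  onto
  \[
    \{(u,s)\in S\times\CC^\times \mid b_2=0,\ a_1a_2\neq0,\ N=a_1b_1s\}.
  \]
\end{proposition}

\begin{proof}
  Both $A$ and $B$ are multiplicative, so the first assertion follows from
  Proposition~\ref{prop:ybe}. For the second, note that
  \[
    U(t)\begin{pmatrix}a_1&0\\b_1&a_1^*\end{pmatrix}U(s)^{-1}
    =\begin{pmatrix}a_1-tb_1&sa_1-ta_2\\b_1&a_2\end{pmatrix},
    \qquad a_2=a_1^*+sb_1 .
  \]
  Thus $(u,s)$ determines $A$, and $\det A=c_1c_2$ is equivalent to
  $N=a_1b_1s$. This forces $a_1\neq0$. A value $t\in\CC^\times$ making $B$ lower
  triangular then exists exactly when $a_2\neq0$, and it is $t=sa_1/a_2$.
\end{proof}

This is the set used in~\cite{BN}, with the same source and target. The
products agree as well, since each is given by the unique normalized solution.

\end{document}
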